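\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof for spanning subdivisions in Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pavez-Sign\'e's theorem on spanning subdivisions of regular graphs in graphs whose minimum degree is slightly more than half their order. It consists of a greedy embedding and one exchange argument, and needs no regularity assumption.
\end{abstract}

\section{Introduction}
A Hamilton cycle is a spanning subdivision of a triangle. Dirac's theorem~\cite{Dirac} therefore says that, in a graph on $N\ge 3$ vertices, minimum degree $\frac N2$ forces a spanning subdivision of $K_3$. Pavez-Sign\'e showed that a slightly larger minimum degree allows the triangle to be replaced with regular graphs having a linear number of edges, such as cliques on $\Theta(\sqrt N)$ vertices.

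\begin{theorem}[Theorem 1.3 in~\cite{PS}]\label{theorem:main}
Given $\varepsilon>0$, there is $C_0>0$ with the following property. If $C\ge C_0$, $n\ge 2$ and $\log n\le d<n$, then each $d$-regular graph on $n$ vertices has a spanning subdivision in each graph $G$ with $N=Cdn$ vertices and $\delta(G)\ge(1+\varepsilon)\frac N2$.
\end{theorem}

The proof in~\cite{PS} repeatedly partitions $G$ at random, until the parts have constant size, and then finds a Hamilton path in each part. Several extensions have appeared since, each giving another proof of Theorem~\ref{theorem:main}.
\begin{itemize}
\item Lee~\cite{Lee} used absorption to treat all graphs, and all digraphs, without isolated vertices. This settled Conjecture~3.1 in~\cite{PS}.
\item Cheng, Wang, and Yan~\cite{CWY} obtained a sharp semi-degree condition in Lee's theorem by combining absorption with a stability analysis.
\item Wang and Wei~\cite{WW} used repeated random partitioning to show that, in Lee's theorem, the lengths of the paths can be made to differ by at most one.
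\end{itemize}
All of these proofs are probabilistic. In this note we prove the following statement directly from the definitions.

\begin{theorem}\label{theorem:general}
Let $H$ be a graph with $n$ vertices and $m\ge 1$ edges, and let $G$ be an $N$-vertex graph with $\delta(G)\ge\frac{N+n+m}{2}$. Then $G$ contains a spanning $H$-subdivision, whose branch vertices may be prescribed arbitrarily.
\end{theorem}

Theorem~\ref{theorem:main} follows with $C_0=\frac{3}{2\varepsilon}$. Indeed, the integer $d\ge\log n$ is positive, so a $d$-regular graph on $n$ vertices has $m=\frac{dn}{2}\ge 1$ edges, and
\[n+m\le \tfrac32dn\le\varepsilon Cdn=\varepsilon N.\]
For comparison, the proof in~\cite{PS} gives $C_0=O(\varepsilon^{-4})$. Conjecture~3.1 in~\cite{PS} follows in the same way, since $n+m\le 3m$ when $H$ has no isolated vertices.

The closest earlier proof is Lee's~\cite{Lee}, which also turns one edge of $H$ into a long path and routes each other edge through a common neighbour of its ends. Lee finds the long path first. He therefore needs a random reservoir from which to take the common neighbours, and an absorbing path to cover what is left of the reservoir. Our observation is that both become unnecessary if the short paths are chosen first. The long path can then be found by reversing segments of a list. This exchange is the classical one behind Ore's theorems on Hamilton cycles and paths~\cite{Ore60,Ore63}, and we use it in the gap-removing form described by Palmer~\cite{Palmer}.

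We should also credit an older theorem of Gould and Whalen~\cite{GW}, which gives a degree condition for turning a given $H$-subdivision into a spanning one with the same branch vertices. Together with the greedy step below, it implies Theorem~\ref{theorem:general}. Our contribution is thus the short proof, which invokes none of these results, rather than the statement.

\section{Proof}
\subsection{Notation}
Graphs are finite and simple, and $\delta(G)$ is the minimum degree of $G$. An \textit{$H$-subdivision} arises from $H$ by replacing each edge $xy$ with an $x,y$-path, where the interiors of these paths are disjoint from each other and from $V(H)$. The vertices of $H$ are its \textit{branch vertices}. For $x,y\in V(G)$, we say that $x$ \textit{misses} $y$ if $xy\notin E(G)$. In particular, every vertex misses itself.

\subsection{Proof of Theorem~\ref{theorem:general}}
\begin{proof}
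Set $r=N-n-m$. The degree condition says that
\begin{equation}\label{eq:miss}
\text{every vertex of $G$ misses at most $r/2$ vertices.}
\end{equation}
In particular $r\ge 2$, so $N>n$. Identify $V(H)$ with any $n$ vertices of $G$, and consider the edges $xy$ of $H$ one at a time. By~\eqref{eq:miss}, $x$ and $y$ have at least $N-r=n+m$ common neighbours in $G$, while fewer than $n+m$ vertices have been used so far, branch vertices included. Hence we can join $x$ to $y$ through an unused common neighbour. This produces an $H$-subdivision $F\subseteq G$ on $n+m$ vertices. Fix an edge $ab$ of $F$.

\begin{claim}\label{claim:path}
$G$ has an $a,b$-path whose interior consists of exactly the $r$ vertices outside $F$.
\end{claim}

Replacing $ab$ with this path turns $F$ into a spanning $H$-subdivision, so it remains to prove the claim.

List the vertices outside $F$ as $u_1,\ldots,u_r$, and put $u_0=a$ and $u_{r+1}=b$. Call a consecutive pair $u_iu_{i+1}$, where $0\le i\le r$, a \textit{gap} if it is not an edge of $G$. Choose the order of $u_1,\ldots,u_r$ to minimise the number of gaps, and suppose that there is a gap $u_iu_{i+1}$.

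Consider the $r+1$ indices $j\in\{0,\ldots,r\}$. By~\eqref{eq:miss}, $u_i$ misses $u_j$ for at most $r/2$ of them, and $u_{i+1}$ misses $u_{j+1}$ for at most $r/2$ of them. So for some $j$, necessarily different from $i$, both $u_iu_j$ and $u_{i+1}u_{j+1}$ are edges of $G$. Write $\{i,j\}=\{p,q\}$ with $p<q$, and reverse the segment $u_{p+1},\ldots,u_q$ to obtain
\[u_0,\ldots,u_p,\ u_q,u_{q-1},\ldots,u_{p+1},\ u_{q+1},\ldots,u_{r+1}\]
(see Figure~\ref{fig:reverse}). The new list still runs from $a$ to $b$. Its unordered consecutive pairs are the same as before, except that the gap $u_iu_{i+1}$ and the pair $u_ju_{j+1}$ have been replaced with two edges of $G$. It therefore has fewer gaps, a contradiction. Hence there are no gaps, and $u_0u_1\ldots u_{r+1}$ is the path required in Claim~\ref{claim:path}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[gray,line width=1.5pt] (0,0)--(2,0) (3.2,0)--(5.8,0) (7,0)--(9,0);
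\draw[dashed] (2,0)--(3.2,0) (5.8,0)--(7,0);
\draw[thick] (2,0) to[bend left=40] (5.8,0);
\draw[thick] (3.2,0) to[bend left=40] (7,0);
\foreach \x in {0,2,3.2,5.8,7,9} \fill (\x,0) circle (2pt);
\node at (0,-.4) {$a$};
\node at (2,-.4) {$u_p$};
\node at (3.2,-.4) {$u_{p+1}$};
\node at (5.8,-.4) {$u_q$};
\node at (7,-.4) {$u_{q+1}$};
\node at (9,-.4) {$b$};
\end{tikzpicture}
\caption{The two dashed pairs, at least one of which is a gap, are exchanged for the two curved edges.}
\label{fig:reverse}
\end{figure}

\section{Concluding remarks}
Choosing the short paths first also removes absorption from Lee's theorem for digraphs. Here we quote, as Lee does, the theorem of Ghouila-Houri~\cite{GH}: a digraph on $t\ge2$ vertices with all in-degrees and out-degrees at least $\frac t2$ has a directed Hamilton cycle.

Let $H$ be a digraph with $n$ vertices and $m\ge1$ arcs, and let $D$ be an $N$-vertex digraph with all in-degrees and out-degrees at least $\frac{N+n+m+1}{2}$. For any vertices $x$ and $y$, more than $n+m$ out-neighbours of $x$ are in-neighbours of $y$, so the greedy step gives an $H$-subdivision $F$ on $n+m$ vertices. Every vertex of $D$ has at least $\frac{|R|+1}{2}$ in-neighbours and at least $\frac{|R|+1}{2}$ out-neighbours in $R=V(D)\setminus V(F)$. We now use a standard contraction (see, for example, Lemma~2.3 in~\cite{WW}). Fix an arc $ab$ of $F$, and add to $D[R]$ a new vertex whose out-neighbours are those of $a$ in $R$ and whose in-neighbours are those of $b$ in $R$. The resulting digraph has a directed Hamilton cycle, which corresponds to a directed $a,b$-path in $D$ with interior $R$. Replacing $ab$ with this path makes $F$ spanning. If $H$ has no isolated vertices, then $n+m+1\le 4m$, so minimum semi-degree $(\frac12+\varepsilon)N$ suffices whenever $N\ge 2m/\varepsilon$. This recovers the main result of~\cite{Lee}.

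Finally, all but one of the paths in our subdivision have length two. Theorem~\ref{theorem:main} places no condition on the lengths, but the construction in~\cite{PS} has the additional feature that they are nearly equal. Our argument does not give this, and we refer to~\cite{WW} for nearly balanced spanning subdivisions of general graphs and digraphs.

\end{document}
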